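\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\db}{\mathrm{d}_b}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Constant terms and rational digit systems]{Constant terms and
Christol's Theorem for rational digit systems over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q\in\F_q[X]$ be nonzero and coprime, with $\deg P>\deg Q$. Loquias,
Mkaouar, Scheicher, and Thuswaldner proved that a formal Laurent series over
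$\F_q$ is algebraic exactly when its digit expansion
\[
  \alpha=\sum_{i=-\infty}^k\frac{s_i}{Q}\left(\frac{P}{Q}\right)^i
\]
in base $P/Q$ is automatic. We give a short proof of this result. It rests on
the observation that $s_i$ is a fixed linear combination of $\deg P$
coefficients of the series $\alpha(Q/P)^i/P$. The proof needs only linear
algebra and basic properties of finite automata. It involves no computation
with series in two variables and assumes no form of Christol's Theorem.
\end{abstract}


\maketitle

\section{Introduction}

This note is concerned with expansions of formal Laurent series over a finite
field in a base that is a rational function. We show that the version of
Christol's Theorem that holds for these expansions can be proved from first
principles, with little more effort than the classical theorem.

The classical theorem \cite{Ch,CKMR} says that a power series over a finite
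field of characteristic $p$ is algebraic if and only if its coefficients form a
$p$-automatic sequence. It was extended to several variables by
Salon~\cite{Sa}, and to $\beta$-expansions with a Pisot or Salem base by
Scheicher and Sirvent~\cite{SS}. Loquias {\it et al.}~\cite{LMST} introduced
$P/Q$-digit systems, which carry the rational base number systems of Akiyama
{\it et al.}~\cite{AFS} over to finite fields. Their main result
\cite[Theorem~7.2]{LMST} states that $\alpha\in\F_q((X^{-1}))$ is algebraic if
and only if the series $\db(\alpha)=\sum_i(s_i/Q)b^i$ formed from its digits
$s_i$ is $p$-automatic.

More recently, Wang~\cite{W} and Duan and Wang~\cite{DW} obtained theorems of
this type for expansions in general completions, by reduction to the theorems
of Christol and Salon. They require the digits to form a complete residue
system. This excludes $P/Q$-digit systems with $\deg Q\ge1$, which have
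$q^{\deg P}$ digits for only $q^{\deg P-\deg Q}$ residue classes. For these
systems we know of no proof other than the original one.

That proof takes place in rings of Laurent series in $b$ and $X$ whose supports
lie in cones. The polynomial $Qb-P$ is inverted in two such rings, and
truncations of products with the two inverses lead from $\alpha$ to
$\db(\alpha)$ and back \cite[Theorem~6.7]{LMST}. A two-dimensional Christol
Theorem for these rings \cite[Proposition~5.12]{SS} is then applied several
times in each direction.

All of this can be avoided. In Section~\ref{sec:digits} we obtain the digits
from a telescoping sum, and notice that they are linear combinations of
finitely many sequences of the form $\ct(\gamma\mu^n)$, where $\ct$ denotes the
constant term and $\mu$ is rational (Lemma~\ref{lem:ct}). This is the step that
makes one variable sufficient. Section~\ref{sec:auto} contains two short lemmas
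of linear algebra: such sequences are automatic if $\gamma$ is algebraic, and
automatic power series take algebraic values. These lemmas are known in
substance, and we name their sources there, but we prove both in full. In
Section~\ref{sec:christol} we deduce the theorem, for the double series
$\db(\alpha)$ as well as for the digit string (Theorem~\ref{thm:main}). No
result of \cite{LMST} is used.

\section{$P/Q$-digits as constant terms}\label{sec:digits}

Let $q$ be a power of the prime $p$ and let $\N=\{0,1,2,\ldots\}$. For
$\xi=\sum_{j\le h}\xi_jX^j\in\F_q((X^{-1}))$ we write $\deg\xi$ for the largest
$j$ with $\xi_j\ne0$ (where $\deg 0=-\infty$), and
\[
  \floor{\xi}=\sum_{j\ge0}\xi_jX^j,\qquad
  \{\xi\}=\xi-\floor{\xi},\qquad
  \ct(\xi)=\xi_0 .
\]
These three maps are $\F_q$-linear. We call $\xi$ \emph{algebraic} if it is
algebraic over $\F_q[X]$ or, equivalently, over $\F_q(X)$. Throughout,
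$P,Q\in\F_q[X]$ are nonzero coprime polynomials with $\deg P>\deg Q$, and
\[
  \beta=P/Q,\qquad m=\deg P,\qquad \D=\{s\in\F_q[X]\,:\,\deg s<m\}.
\]

\begin{definition}[{$P/Q$-digit expansion; {\it cf.}~\cite[Definition~5.2]{LMST}}]
The \emph{expansion graph} has vertex set $\F_q[X]$, and an edge from $v$ to
$w$ labelled by $s\in\D$ whenever $Qw=Pv+s$. A \emph{$P/Q$-digit expansion} of
$\alpha\in\F_q((X^{-1}))$ is a representation
\begin{equation}\label{eq:exp}
  \alpha=\sum_{i=-\infty}^k\frac{s_i}{Q}\,\beta^i
\end{equation}
in which the \emph{digit string} $s_ks_{k-1}\cdots$ labels an infinite path of
this graph starting at $0$.
\end{definition}

We put $s_i=0$ for $i>k$ and do not distinguish expansions that differ by
leading zeros. The condition on the digit string then says that there are
polynomials $v_i$, the vertices of the path, which vanish for large $i$ and
satisfy
\begin{equation}\label{eq:path}
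  s_i=Qv_i-Pv_{i+1}\in\D\qquad(i\in\Z).
\end{equation}

The formula in the first lemma is implicit in \cite{LMST}, where Theorem~6.7
gives it in terms of generating functions. Its counterpart for real numbers is
a familiar tool (see {\it e.g.}~\cite{DN}).

\begin{lemma}\label{lem:floor}
Each $\alpha\in\F_q((X^{-1}))$ has exactly one $P/Q$-digit expansion. Its
digits are
\[
  s_i=Q\floor{\alpha\beta^{-i}}-P\floor{\alpha\beta^{-i-1}}\qquad(i\in\Z).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:path} we have $(s_h/Q)\beta^h=v_h\beta^h-v_{h+1}\beta^{h+1}$, so
the terms of \eqref{eq:exp} with index at least $i$ add up to $v_i\beta^i$.
Therefore
\[
  \alpha\beta^{-i}-v_i=\sum_{h<i}\frac{s_h}{P}\,\beta^{h+1-i}.
\]
Each term on the right has negative degree, which forces
$v_i=\floor{\alpha\beta^{-i}}$. Conversely, these polynomials $v_i$ vanish for
large $i$, the polynomial
$Qv_i-Pv_{i+1}=P\{\alpha\beta^{-i-1}\}-Q\{\alpha\beta^{-i}\}$ has degree less
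than $m$, and the partial sums $v_i\beta^i$ tend to $\alpha$ as
$i\to-\infty$.
\end{proof}

For $\alpha\neq0$ the two integer parts in this formula have unbounded degree.
The next lemma shows that, nevertheless, only $m$ coefficients matter.

\begin{lemma}\label{lem:ct}
There are $B_1,\ldots,B_m\in\F_q[X]$ such that the digits of every
$\alpha\in\F_q((X^{-1}))$ satisfy
\begin{equation}\label{eq:ct}
  s_i=\sum_{\ell=1}^m\ct\Bigl(\frac{X^\ell\alpha}{P}\,\beta^{-i}\Bigr)B_\ell
  \qquad(i\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:floor} says that $s_i=\sigma(\alpha\beta^{-i}/P)$, where
\[
  \sigma(\xi)=Q\floor{P\xi}-P\floor{Q\xi}.
\]
The map $\sigma$ is $\F_q$-linear. It vanishes if $\xi$ is a polynomial, because
the two terms cancel. It also vanishes if $\deg\xi<-m$, because both terms are
zero. Hence $\sigma(\xi)=\sum_{\ell=1}^m\ct(X^\ell\xi)\,\sigma(X^{-\ell})$ for
all $\xi$, and we take $B_\ell=\sigma(X^{-\ell})$.
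\end{proof}

\section{Automatic sequences and algebraic series}\label{sec:auto}

In this section we provide one lemma for each direction of the theorem. Our
notion of automaticity is that of \cite[Section~7]{LMST}.

\begin{definition}[{$p$-automatic sequence; {\it cf.}~\cite[Chapters~5 and~14]{AS}}]
Let $\Delta$ be a finite set and $d\in\{1,2\}$. A sequence $u:\N^d\to\Delta$ is
\emph{$p$-automatic} if a deterministic finite automaton with output computes
its values from the base $p$ digits of its arguments, read in parallel. A
sequence $u:\Z^d\to\Delta$ is \emph{$p$-automatic} if this holds on each
half-line or quadrant, {\it i.e.}, for each of the sequences $u(\pm n)$ or
$u(\pm n,\pm n')$ with $n,n'\in\N$.
\end{definition}

As usual, leading zeros and the direction of reading make no difference. We use
the following basic facts.

\begin{itemize}
\item[(A)] For $u:\N\to\Delta$ and $0\le e<q$ set $u_e(n)=u(qn+e)$. Then $u$ is
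$p$-automatic if and only if it belongs to a finite set of sequences
$\N\to\Delta$ that is closed under all the maps $w\mapsto w_e$
(see \cite[Theorems~6.6.2 and~6.6.4]{AS}).

\item[(B)] A termwise function of finitely many $p$-automatic sequences is
$p$-automatic (run the automata side by side). A $p$-automatic sequence in $i$
alone, or in $j$ alone, is $p$-automatic in $(i,j)$ (ignore the other input).
Fixing $j$ in a $p$-automatic sequence in $(i,j)$ gives a $p$-automatic
sequence in $i$ (store the digits of $j$ in the automaton).
\end{itemize}

The \emph{Cartier operator} on $\F_q((X^{-1}))$ is the $\F_q$-linear map
$\Lambda\bigl(\sum_j\xi_jX^j\bigr)=\sum_j\xi_{qj}X^j$. It sends a polynomial $c$
to a polynomial of degree at most $(\deg c)/q$. Since
$\xi^q=\sum_j\xi_jX^{qj}$, it satisfies
\begin{equation}\label{eq:cartier}
  \Lambda(\eta\xi^q)=\Lambda(\eta)\,\xi
  \qquad\text{and}\qquad
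  \ct(\Lambda(\eta))=\ct(\eta).
\end{equation}

\begin{lemma}\label{lem:auto}
If $\gamma\in\F_q((X^{-1}))$ is algebraic and $\mu\in\F_q(X)\setminus\{0\}$, then
the sequence $(\ct(\gamma\mu^n))_{n\in\Z}$ is $p$-automatic.
\end{lemma}

\begin{proof}
As $\mu$ may be replaced by $\mu^{-1}$, it is enough to consider $n\in\N$. By
\eqref{eq:cartier},
\begin{equation}\label{eq:rec}
  \ct(\eta\mu^{qn+e})=\ct\bigl(\Lambda(\eta\mu^e)\,\mu^n\bigr).
\end{equation}
In view of (A), we only have to find a finite set $H$ that contains $\gamma$
and is closed under the maps $\eta\mapsto\Lambda(\eta\mu^e)$ for $0\le e<q$.

Let $\omega_1,\ldots,\omega_r$ be a basis of the field $\F_q(X,\gamma)$ over
$\F_q(X)$. Then $\omega_1^q,\ldots,\omega_r^q$ is a basis as well. Otherwise
$\sum_ic_i\omega_i^q=0$ for some polynomials $c_i$ not all divisible by $X$, and
applying $\Lambda$ would give the nontrivial relation
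$\sum_i\Lambda(c_i)\omega_i=0$. So we can write
\[
  \gamma=\sum_i g_i\omega_i
  \qquad\text{and}\qquad
  \mu^e\omega_i=\sum_j h_{eij}\,\omega_j^q\qquad(0\le e<q,\ 1\le i\le r)
\]
with $g_i,h_{eij}\in\F_q(X)$. Dividing all the $\omega_i$ by a nonzero
polynomial $R$ multiplies the $g_i$ by $R$ and the $h_{eij}$ by $R^{q-1}$. We may
therefore assume that all $g_i$ and $h_{eij}$ are polynomials, say of degree at
most $N\in\N$. The finite set
\[
  H=\Bigl\{\sum_i c_i\omega_i\,:\,c_i\in\F_q[X],\ \deg c_i\le N\Bigr\}
\]
contains $\gamma$. For $\eta=\sum_ic_i\omega_i\in H$ we get from
\eqref{eq:cartier} that
\[
  \Lambda(\eta\mu^e)=\sum_j\Lambda\Bigl(\sum_i c_ih_{eij}\Bigr)\omega_j,
\]
and this lies in $H$ because $2N/q\le N$.
\end{proof}

\begin{lemma}\label{lem:alg}
If $u:\N\to\F_q$ is $p$-automatic, then
$G(u)=\sum_{n\ge0}u(n)\beta^{-n}\in\F_q((X^{-1}))$ is algebraic.
\end{lemma}

\begin{proof}
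Choose a finite set $U$ containing $u$ as in (A). Let $V$ be the
$\F_q(X)$-span of the series $G(w)$ with $w\in U$, and let $V'$ be the
$\F_q(X)$-span of $\{\xi^q:\xi\in V\}$. The $q$-th powers of a basis of $V$ span
$V'$, so $\dim V'\le\dim V<\infty$. On the other hand,
\[
  G(w)=\sum_{e=0}^{q-1}\beta^{-e}\,G(w_e)^q\qquad(w\in U)
\]
shows that $V\subseteq V'$. Thus $V=V'$, and $V$ is closed under taking $q$-th
powers. It follows that $G(u),G(u)^q,G(u)^{q^2},\ldots$ all lie in $V$ and are
linearly dependent over $\F_q(X)$.
\end{proof}

\begin{remark}
The ideas in this section are not new. Finite sets that are stable under
Cartier operators, and dimension counts for $q$-th powers, come from the proofs
of Christol's Theorem and its extensions \cite{Ch,CKMR,SW}; for Speyer's
geometric form of the argument see \cite{Br}. Rowland and Zeilberger~\cite{RZ}
use the recursion \eqref{eq:rec} for Laurent polynomials. The result closest to
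Lemma~\ref{lem:auto} is due to Allouche {\it et al.}~\cite{ADKK}, who construct
an automaton for the coefficients of the powers of an algebraic series.
Lemma~\ref{lem:alg} is the easier half of Christol's Theorem, in the variable
$\beta^{-1}$.
\end{remark}

\section{Proof of Christol's Theorem for $P/Q$-digit systems}\label{sec:christol}

Let $\alpha\in\F_q((X^{-1}))$ have the digits $s_i$, and let $b$ be an
indeterminate. As in \cite{LMST} we set
\[
  \db(\alpha)=\sum_{i=-\infty}^k\frac{s_i}{Q}\,b^i=\sum_{i,j\in\Z}a_{ij}b^iX^j,
\]
where $a_{ij}$ is the coefficient of $X^j$ in $s_i/Q\in\F_q((X^{-1}))$, and we
call $\db(\alpha)$ \emph{$p$-automatic} if the sequence $(a_{ij})_{i,j\in\Z}$ is
$p$-automatic. The equivalence of (i) and (ii) below is
\cite[Theorem~7.2]{LMST}.

\begin{theorem}\label{thm:main}
For $\alpha\in\F_q((X^{-1}))$ the following assertions are equivalent.
\begin{enumerate}
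\item[\textup{(i)}] $\alpha$ is algebraic over $\F_q[X]$.
\item[\textup{(ii)}] $\db(\alpha)$ is $p$-automatic.
\item[\textup{(iii)}] The sequence $(s_{-n})_{n\in\N}$ of digits of $\alpha$ is
$p$-automatic.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Dividing \eqref{eq:ct} by $Q$ and taking the coefficient of $X^j$
gives
\[
  a_{ij}=\sum_{\ell=1}^m
  \ct\Bigl(\frac{X^\ell\alpha}{P}\,\beta^{-i}\Bigr)\,
  \ct\Bigl(\frac{B_\ell}{Q}\,X^{-j}\Bigr)\qquad(i,j\in\Z).
\]
By Lemma~\ref{lem:auto}, the first factor of each summand is $p$-automatic in
$i$ and the second one is $p$-automatic in $j$. Hence (ii) follows from (B).

Assume (ii). If $s,s'\in\D$ are distinct, then $-m<\deg((s-s')/Q)<m$. Thus the
digit $s_i$ is a fixed function of the finitely many coefficients $a_{ij}$ with
$|j|<m$, and (iii) follows from (B).

Assume (iii). For $0\le\ell<m$ let $u^{(\ell)}(n)$ be the coefficient of
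$X^\ell$ in $s_{-n}$. These sequences are $p$-automatic by (B), and
\eqref{eq:exp} reads
\[
  \alpha=\sum_{i>0}\frac{s_i}{Q}\,\beta^i
  +\sum_{\ell=0}^{m-1}\frac{X^\ell}{Q}\,G(u^{(\ell)}).
\]
The first sum is finite and hence rational. The second one is algebraic by
Lemma~\ref{lem:alg}. This proves~(i).
\end{proof}

\begin{remark}
By Lemma~\ref{lem:floor}, the $i$-th digit of $\alpha\beta^{-k}$ is $s_{i+k}$.
Applying the theorem to this series shows that in (iii) one may equally take
the whole digit string $s_ks_{k-1}\cdots$. For $P=X$ and $Q=1$ the digits are
the coefficients of $\alpha$, so the argument above includes a proof of the
classical Theorem of Christol.
\end{remark}

\begin{example}
Take $P=X^2+1$, $Q=X$, and $\alpha=X+1$ over $\F_2$. Then $\beta=X+X^{-1}$,
$B_1=1$, and $B_2=X$, so that \eqref{eq:ct} becomes
\[
  s_{-n-1}=\ct\bigl((X+1)\beta^n\bigr)+\ct\bigl((X^2+X)\beta^n\bigr)X .
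\]
By \eqref{eq:rec}, both constant terms are computed for $n\in\N$ by the
automaton with the transitions
\[
  \begin{array}{c|ccccc}
    \eta               & X^2+X & X+1 & X   & 1 & 0\\ \hline
    \Lambda(\eta)      & X     & 1   & 0   & 1 & 0\\
    \Lambda(\eta\beta) & X+1   & X+1 & X+1 & 0 & 0
  \end{array}
\]
and the output function $\ct$. It starts in $X+1$ or $X^2+X$, respectively, and
reads the binary digits of $n$ from the least significant one. We find that
$s_{-1}=1$, that $s_{-2^h}=X+1$ for $h\ge1$, that $s_{1-2^h}=X$ for $h\ge2$, and
that all other digits of negative index vanish. The digits after the radix
point therefore begin with
\[
  1,\ X+1,\ X,\ X+1,\ 0,\ 0,\ X,\ X+1,\ 0,\ 0,
\]
in agreement with the ten digits listed in \cite[Example~5]{LMST}.
\end{example}

\end{document}
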